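\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\SLatt}{\mathsf{SLatt}}
\newcommand{\CDLatt}{\mathsf{CDLatt}}
\newcommand{\id}{\mathit{id}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\heading}[1]{\medskip\noindent\emph{#1}\ }

\title[The involutive quantaloid of completely distributive lattices]
{A short proof that completely distributive lattices form an
  involutive quantaloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

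\begin{document}

\begin{abstract}
  Let $\Q(L)$ be the quantale of join-continuous endo-functions of a
  complete lattice $L$. Santocanale proved that $\Q(L)$ has at most
  one cyclic element other than its top, that such an element forces
  $L$ to be completely distributive, and that the completely
  distributive lattices form an involutive quantaloid, the largest one
  among the full subcategories of the category of sup-lattices.

  We give a short proof of these results from the definitions. It
  rests on the formula
  $f^{\star}(y) = \bigvee\set{x \mid y \not\leq f(x)}$ and on three
  one-line inequalities that hold in all complete lattices. It needs
  no adjoint maps, interior operators, tensor products, or
  self-duality of complete distributivity. The same formula yields the
  description of the dual tensor and the complete distributivity of
  the homsets.
\end{abstract}

\maketitle

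\section{Introduction}

Let $L$ be a complete lattice. Its join-continuous endo-functions form
a unital quantale $\Q(L)$, and this quantale is involutive (or Girard)
exactly when $L$ is completely distributive. The equivalence is stated
by Kruml and Paseka \cite{KP08} and by Egger and Kruml \cite{EK10}; see
also \cite{EGHK18}. The dualizing element is the function
\begin{align*}
  o_{L}(x) & := \bigvee\set{t \in L \mid x \not\leq t}\,.
\end{align*}
Santocanale \cite{S20} sharpened the equivalence in both
directions. Firstly, cyclicity alone determines $o_{L}$ and forces
complete distributivity:
\begin{thmA}
  If $h$ is a cyclic element of $\Q(L)$ other than the top element,
  then $h = o_{L}$ and $L$ is completely distributive.
\end{thmA}
Secondly, the involution extends to functions between different
lattices. Write $\SLatt$ for the category of complete lattices and
join-continuous functions, and $\CDLatt$ for its full subcategory of
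completely distributive lattices.
\begin{thmB}
  $\CDLatt$ is an involutive quantaloid, with $0_{L} = o_{L}$ for each
  object $L$.
\end{thmB}
\begin{cor}
  A full subcategory of $\SLatt$ is an involutive quantaloid if and
  only if it is contained in $\CDLatt$, and its involution is then
  unique.
\end{cor}
Together these statements make up the main result of \cite{S20}. The
purpose of this note is to give them a simpler proof.

The earlier arguments that we know of reach the involution through a
second lattice of maps. In \cite{S20} this is the lattice of
meet-continuous functions, and the involution is the composite of two
operations: taking a right adjoint, and a Raney transform. Theorem~B
then requires the calculus of these transforms, including a
commutation rule with adjoints taken from \cite{HR89}, a formula for
the greatest join-continuous function below a monotone one, and the
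order dual of that formula. Theorem~A is proved by computing residuals
with the same interior operator. Egger and Kruml \cite{EK10} treat a
single lattice. They put the tensor product $L \otimes L^{op}$ in
duality with $\Q(L)$ and invoke Raney's theorem \cite{R60} to identify
the two. Later work develops these approaches through the naturality of
Raney's transforms \cite{S21}, quantales of tight maps \cite{LS22a},
and nuclear objects in $\star$-autonomous categories \cite{LS22b}. It
also obtains results on non-cyclic dualizing elements, which we do not
consider here.

We work instead with a single operation, defined on all functions
$f : L \to M$ between complete lattices:
\begin{align}
  \label{eq:star}
  f^{\star} : M \to L\,, \qquad
  f^{\star}(y) := \bigvee\set{x \in L \mid y \not\leq f(x)}\,.
\end{align}
Clearly $\id_{L}^{\star} = o_{L}$. For $f$ join-continuous, the
inequalities
\begin{align*}
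  f^{\star\star} & \leq f\,, &
  f^{\star} \circ f & \leq o_{L}\,, &
  f \circ f^{\star} & \leq o_{M}
\end{align*}
can be read off \eqref{eq:star}, with no distributivity assumption.
Theorem~A then needs one use of cyclicity, which gives
$h^{\star} = \id_{L}$. Theorem~B needs one use of complete
distributivity, to show that $g \circ f \leq o_{L}$ implies
$g \leq f^{\star}$. We also prove the form of Raney's theorem that we
use, so that no proof below depends on a cited result.

Several ingredients are borrowed. The operation \eqref{eq:star} agrees
with the involution of \cite{S20}, as it must by uniqueness. The
formula itself is the order dual of one used in \cite[\S 5]{S20} for
the right adjoint of a Raney transform. The equivalence
\eqref{eq:adj} below appears in \cite{S21}, as does the inequality
$f^{\star\star} \leq f$, in terms of the adjunction between the two
transforms. Testing cyclicity on the maps $c_{y}$ and $a_{x}$ is done
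in \cite[\S 4]{S20} for $h = o_{L}$, and similar computations occur in
\cite{EK10}. Theorem~\ref{thm:raney} and the idea of its proof are
Raney's \cite{R53,R60}. Our contribution is to take \eqref{eq:star} as
the definition and to derive both theorems directly from it.

\medskip

Sections~\ref{sec:elements} and~\ref{sec:quantaloids} contain the
definitions, the three inequalities, and Raney's theorem. Theorem~A is
proved in Section~\ref{sec:cyclic}, and Theorem~B and the Corollary in
Section~\ref{sec:cdlatt}. This completes the proof of the main result.
In Sections~\ref{sec:raney} and~\ref{sec:equational} we recover the two
other structural results of \cite{S20}, on the dual tensor and on the
complete distributivity of $\Q(L)$.

\section{Definitions and elementary results}
\label{sec:elements}

\heading{Complete lattices and the quantales $\Q(L)$.}
Throughout, $L$, $M$, $N$ are complete lattices, and functions are
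ordered pointwise. A function is \emph{join-continuous} if it preserves
all joins, and \emph{meet-continuous} if it preserves all meets. The
join-continuous functions from $L$ to $M$ form a complete lattice
$\SLatt(L,M)$ whose joins are pointwise, and $\Q(L) := \SLatt(L,L)$.
For $x,y \in L$, the functions
\begin{align*}
  c_{y}(t) & :=
  \begin{cases}
    \bot\,, & t = \bot\,,\\
    y\,, & t \neq \bot\,,
  \end{cases}
  &
  a_{x}(t) & :=
  \begin{cases}
    \bot\,, & t \leq x\,,\\
    \top\,, & t \not\leq x\,,
  \end{cases}
\end{align*}
belong to $\Q(L)$. The least element of $\Q(L)$ is $c_{\bot}$ and the
greatest is $c_{\top}$.

\heading{The operation $\star$.}
Let $f : L \to M$ be any function and let $f^{\star}$ be given by
\eqref{eq:star}. Then $f^{\star}$ is join-continuous, because
$\bigvee Y \not\leq f(x)$ holds exactly when $y \not\leq f(x)$ for some
$y \in Y$. In particular $o_{L} = \id_{L}^{\star}$ belongs to $\Q(L)$.
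By definition,
\begin{align}
  \label{eq:or}
  y \leq f(x) \quad\text{or}\quad x \leq f^{\star}(y)\,,
  \qquad\text{for all $x \in L$ and $y \in M$,}
\end{align}
and, since $f^{\star}(y) \leq x$ says that $y \not\leq f(t)$ implies
$t \leq x$,
\begin{align}
  \label{eq:adj}
  f^{\star}(y) \leq x \quad\text{iff}\quad
  y \leq f(t) \text{ for all } t \not\leq x\,.
\end{align}

\begin{lemma}
  \label{lem:three}
  For a function $f : L \to M$, the following hold:
  \begin{enumerate}
  \item[(a)] $f^{\star\star} \leq f$,
  \item[(b)] $f^{\star} \circ f \leq o_{L}$, if $f$ is monotone,
  \item[(c)] $f \circ f^{\star} \leq o_{M}$, if $f$ is join-continuous.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Using \eqref{eq:or}, monotonicity, and join-continuity,
  respectively, we have
  \begin{align*}
    f^{\star\star}(x)
    & = \bigvee\set{y \mid x \not\leq f^{\star}(y)} \leq f(x)\,,\\
    f^{\star}(f(x))
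    & = \bigvee\set{t \mid f(x) \not\leq f(t)}
    \leq \bigvee\set{t \mid x \not\leq t} = o_{L}(x)\,,\\
    f(f^{\star}(y))
    & = \bigvee\set{f(x) \mid y \not\leq f(x)} \leq o_{M}(y)\,.
    \qedhere
  \end{align*}
\end{proof}

\heading{Completely distributive lattices.}
A complete lattice is \emph{completely distributive} if all its doubly
indexed families satisfy
\begin{align}
  \label{eq:cd}
  \bigwedge_{i \in I} \bigvee_{j \in J_{i}} x_{i,j}
  & = \bigvee_{\psi \in \prod_{i} J_{i}} \,
  \bigwedge_{i \in I} x_{i,\psi(i)}\,.
\end{align}
The inequality $\geq$ holds in every complete lattice. As usual in this
subject, we assume the axiom of choice.

\begin{theorem}[Raney]
  \label{thm:raney}
  If $L$ is completely distributive, then $o_{L}^{\star} = \id_{L}$.
  Conversely, if $h^{\star} = \id_{L}$ for some function
  $h : L \to L$, then $L$ is completely distributive.
\end{theorem}
\begin{proof}
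  Let $L$ be completely distributive. Lemma~\ref{lem:three}(a) gives
  $o_{L}^{\star} = \id_{L}^{\star\star} \leq \id_{L}$. For the other
  inequality, fix $x \in L$ and put $I := \set{p \mid x \leq o_{L}(p)}$
  and $J_{p} := \set{t \mid p \not\leq t}$. Since
  $o_{L}(p) = \bigvee J_{p}$, the law \eqref{eq:cd} yields
  \begin{align*}
    x & \leq \bigwedge_{p \in I} \bigvee J_{p}
    = \bigvee_{\psi} \bigwedge_{p \in I} \psi(p)\,.
  \end{align*}
  No meet $q = \bigwedge_{p \in I}\psi(p)$ lies in $I$, for otherwise
  $q \leq \psi(q)$, contrary to $\psi(q) \in J_{q}$. So each such $q$
  is below $o_{L}^{\star}(x)$ by \eqref{eq:or}, and
  $x \leq o_{L}^{\star}(x)$.

  Now let $h^{\star} = \id_{L}$ and let $x$ be the left-hand side of
  \eqref{eq:cd}. Suppose that $x \not\leq h(p)$. For each $i$ we can
  choose $\psi(i) \in J_{i}$ with $x_{i,\psi(i)} \not\leq h(p)$, and
  then $p \leq h^{\star}(x_{i,\psi(i)}) = x_{i,\psi(i)}$ by
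  \eqref{eq:or}. Thus $p$ is below the right-hand side of
  \eqref{eq:cd}. So is the join of all these $p$, which is
  $h^{\star}(x) = x$.
\end{proof}

\section{Involutive quantaloids}
\label{sec:quantaloids}

A \emph{quantaloid} is a category whose homsets are complete lattices
and whose composition preserves joins in each variable. Every full
subcategory of $\SLatt$ is one. We use the following definition from
\cite{S20}; it is equivalent to Rosenthal's notion of a Girard
quantaloid \cite{Ros92}.

\begin{definition}
  \label{def:iq}
  A quantaloid $\Q$ is \emph{involutive} if it is equipped with maps
  $(\cdot)^{\dagger} : \Q(L,M) \to \Q(M,L)$ such that, with
  $0_{L} := \id_{L}^{\dagger}$ and for all $f,k \in \Q(L,M)$,
  \begin{enumerate}
  \item $f^{\dagger\dagger} = f$,
  \item $f \leq k$ iff $f \circ k^{\dagger} \leq 0_{M}$ iff
    $k^{\dagger} \circ f \leq 0_{L}$.
  \end{enumerate}
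  An \emph{involutive quantale} is an involutive quantaloid with one
  object.
\end{definition}

An element $h$ of a quantale is \emph{cyclic} if, for all $f$ and $g$,
the conditions $g \circ f \leq h$ and $f \circ g \leq h$ are
equivalent; in terms of residuals, $f \backslash h = h / f$ for all
$f$. The top element is always cyclic. Taking $k = g^{\dagger}$ in
Definition~\ref{def:iq}, we obtain
\begin{align}
  \label{eq:dagger}
  f \leq g^{\dagger} \quad\text{iff}\quad
  f \circ g \leq 0_{M} \quad\text{iff}\quad
  g \circ f \leq 0_{L}\,,
\end{align}
for $f \in \Q(L,M)$ and $g \in \Q(M,L)$. Hence each $0_{L}$ is cyclic,
and the elements $0_{L}$ determine the involution.

\section{Cyclic elements of \texorpdfstring{$\Q(L)$}{Q(L)}}
\label{sec:cyclic}

\begin{theorem}[Theorem A]
  \label{thm:cyclic}
  If $h \in \Q(L)$ is cyclic and $h \neq c_{\top}$, then $h = o_{L}$
  and $L$ is completely distributive.
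\end{theorem}
\begin{proof}
  Let $x,y \in L$. The function $c_{y} \circ a_{x}$ sends $t$ to $y$ if
  $t \not\leq x$, and to $\bot$ otherwise. The function
  $a_{x} \circ c_{y}$ is $c_{\bot}$ if $y \leq x$, and $c_{\top}$
  otherwise. By \eqref{eq:adj}, cyclicity, and $c_{\top} \not\leq h$,
  in this order,
  \begin{align*}
    h^{\star}(y) \leq x
    \quad\text{iff}\quad c_{y} \circ a_{x} \leq h
    \quad\text{iff}\quad a_{x} \circ c_{y} \leq h
    \quad\text{iff}\quad y \leq x\,.
  \end{align*}
  That is, $h^{\star} = \id_{L}$. So $L$ is completely distributive by
  Theorem~\ref{thm:raney}, and parts (b) and (a) of
  Lemma~\ref{lem:three} give
  \[
    h = h^{\star} \circ h \leq o_{L} = \id_{L}^{\star}
    = h^{\star\star} \leq h\,. \qedhere
  \]
\end{proof}

\section{\texorpdfstring{$\CDLatt$}{CDLatt} is an involutive quantaloid}
\label{sec:cdlatt}

\begin{lemma}
  \label{lem:key}
  Let $L$ be completely distributive and let $f : L \to M$ and
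  $g : M \to L$ be monotone. If $g \circ f \leq o_{L}$, then
  $g \leq f^{\star}$.
\end{lemma}
\begin{proof}
  If $y \leq f(x)$, then $g(y) \leq g(f(x)) \leq o_{L}(x)$. Hence, as
  $o_{L}^{\star} = \id_{L}$,
  \[
    g(y) = \bigvee\set{x \mid g(y) \not\leq o_{L}(x)}
    \leq \bigvee\set{x \mid y \not\leq f(x)} = f^{\star}(y)\,.
    \qedhere
  \]
\end{proof}

\begin{theorem}[Theorem B]
  \label{thm:cdlatt}
  The operation $\star$ makes $\CDLatt$ an involutive quantaloid, with
  $0_{L} = o_{L}$.
\end{theorem}
\begin{proof}
  Let $f : L \to M$ and $g : M \to L$ be arrows of $\CDLatt$. Applying
  Lemma~\ref{lem:key} and Lemma~\ref{lem:three}(c) alternately, we get
  \begin{align*}
    g \circ f \leq o_{L}
    \;\Rightarrow\; g \leq f^{\star}
    \;\Rightarrow\; f \circ g \leq o_{M}
    \;\Rightarrow\; f \leq g^{\star}
    \;\Rightarrow\; g \circ f \leq o_{L}\,,
  \end{align*}
  so these conditions are all equivalent. For $g = f^{\star}$ the
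  second one holds, so $f \leq f^{\star\star}$, and
  $f^{\star\star} = f$ by Lemma~\ref{lem:three}(a). For $g = k^{\star}$
  with $k \in \SLatt(L,M)$, we have $g^{\star} = k$, and the last three
  conditions are those of Definition~\ref{def:iq}(2).
\end{proof}

\begin{corollary}
  \label{cor:largest}
  A full subcategory of $\SLatt$ can be made into an involutive
  quantaloid if and only if all its objects are completely
  distributive, and the involution is then $\star$. In particular,
  $\Q(L)$ is involutive if and only if $L$ is completely distributive,
  and $o_{L}$ is then its only possible element $0_{L}$.
\end{corollary}
\begin{proof}
  The involution $\star$ restricts to every full subcategory of
  $\CDLatt$. Conversely, let $\dagger$ be an involution on a full
  subcategory of $\SLatt$ and let $L$ be one of its objects. We claim
  that $L$ is completely distributive and that $0_{L} = o_{L}$. Since
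  $0_{L}$ is cyclic, this follows from Theorem~\ref{thm:cyclic} unless
  $0_{L} = c_{\top}$. In that case Definition~\ref{def:iq}(2) gives
  $\id_{L} \leq c_{\bot}$, so $L$ is a singleton and the claim is
  trivial. Finally, $\dagger$ and $\star$ have the same elements
  $0_{L}$, so they coincide by \eqref{eq:dagger}.
\end{proof}

\section{Raney's transforms}
\label{sec:raney}

Adjoints and Raney's transforms have played no role so far. They are
needed only to state the description of the dual tensor given in
\cite{S20}. For $f : L \to M$, the two transforms are
\begin{align*}
  f^{\vee}(x) & := \bigvee_{x \not\leq t} f(t)\,, &
  f^{\wedge}(x) & := \bigwedge_{t \not\leq x} f(t)\,.
\end{align*}
For $k \in \SLatt(M,L)$, let
$\rho(k)(t) := \bigvee\set{y \mid k(y) \leq t}$ be its right adjoint.
Recall that $\rho$ reverses composition and is a bijection from
$\SLatt(M,L)$ onto the meet-continuous functions from $L$ to $M$. We
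have
\begin{align}
  \label{eq:transforms}
  f^{\wedge} & = \rho(f^{\star})\,, & \rho(k)^{\vee} & = k^{\star}\,.
\end{align}
The first equality restates \eqref{eq:adj}. For the second,
$\rho(k)^{\vee}(x)$ is the join of those $y$ such that $k(y) \leq t$
and $x \not\leq t$ for some $t$, that is, such that $x \not\leq k(y)$.

For arrows $f : L \to M$ and $g : M \to N$ of $\CDLatt$, the \emph{dual
  tensor} is $g \oplus f := (f^{\star} \circ g^{\star})^{\star}$.

\begin{proposition}
  Between completely distributive lattices, $(\cdot)^{\wedge}$ and
  $(\cdot)^{\vee}$ are mutually inverse order isomorphisms between
  join-continuous and meet-continuous functions, and
  $g \oplus f = (g^{\wedge} \circ f^{\wedge})^{\vee}$.
\end{proposition}
\begin{proof}
  Both transforms are monotone. For $f$ and $k$ join-continuous,
  \eqref{eq:transforms} and Theorem~\ref{thm:cdlatt} give
  $f^{\wedge\vee} = f^{\star\star} = f$ and
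  $\rho(k)^{\vee\wedge} = \rho(k^{\star\star}) = \rho(k)$. Moreover,
  \[
    g \oplus f = \rho(f^{\star} \circ g^{\star})^{\vee}
    = (\rho(g^{\star}) \circ \rho(f^{\star}))^{\vee}
    = (g^{\wedge} \circ f^{\wedge})^{\vee}\,. \qedhere
  \]
\end{proof}

\section{Remarks on the equational theory of the
  \texorpdfstring{$\Q(L)$}{Q(L)}}
\label{sec:equational}

The complete distributivity of an involutive $\Q(L)$ is obtained in
\cite{S20} from the known closure of $\CDLatt$ under the monoidal
operations of $\SLatt$ \cite{HR89,EGHK18}. Since \eqref{eq:star}
applies to functions that are merely monotone, it also gives a direct
proof.

\begin{proposition}
  If $L$ and $M$ are completely distributive, then so is
  $\SLatt(L,M)$.
\end{proposition}
\begin{proof}
  Let $P$ be the lattice of monotone functions from $L$ to $M$. Its
  joins and meets are pointwise, so it satisfies \eqref{eq:cd}. The map
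  $\star : P \to \SLatt(M,L)$ sends meets to joins, because
  $y \not\leq \bigwedge_{i} f_{i}(x)$ holds exactly when
  $y \not\leq f_{i}(x)$ for some $i$. It also sends joins to meets.
  Indeed, for $f \in P$ and $g \in \SLatt(M,L)$,
  Lemmas~\ref{lem:three}(b) and~\ref{lem:key} show that
  $g \leq f^{\star}$ iff $g \circ f \leq o_{L}$, and we have
  $g \circ \bigvee_{i} f_{i} = \bigvee_{i} g \circ f_{i}$.

  By Theorem~\ref{thm:cdlatt}, $\star : \SLatt(M,L) \to \SLatt(L,M)$ is
  an order anti-isomorphism. Thus $f \mapsto f^{\star\star}$ is a
  surjection from $P$ onto $\SLatt(L,M)$ preserving all joins and
  meets, and it carries \eqref{eq:cd} over to $\SLatt(L,M)$.
\end{proof}

Combining this with Corollary~\ref{cor:largest}, we obtain:
\begin{corollary}
  If $\Q(L)$ is involutive, then it is completely distributive, and
  every lattice that embeds into it is distributive.
\end{corollary}

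\section{Conclusions}

The two theorems come from two short computations with
\eqref{eq:star}. A cyclic element other than the top satisfies
$h^{\star} = \id_{L}$, and this equation alone gives both complete
distributivity and $h = o_{L}$. Conversely, $f^{\star}$ satisfies
$f^{\star} \circ f \leq o_{L}$ and $f \circ f^{\star} \leq o_{M}$ for
every arrow $f$ of $\SLatt$. Complete distributivity serves only to
make $f^{\star}$ the greatest function in $\SLatt(M,L)$ satisfying the
first inequality, and the axioms of an involutive quantaloid follow by
exchanging the roles of $L$ and $M$.

\begin{thebibliography}{99}

\bibitem{EK10}
J.~M. Egger and D.~Kruml,
\emph{Girard couples of quantales},
Appl. Categ. Structures \textbf{18} (2010), 123--133.
arXiv:0803.0853.

\bibitem{EGHK18}
P.~Eklund, J.~Guti\'errez Garc\'{\i}a, U.~H\"ohle, and J.~Kortelainen,
\emph{Semigroups in Complete Lattices: Quantales, Modules and Related
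  Topics}, Springer, 2018.

\bibitem{HR89}
D.~A. Higgs and K.~A. Rowe,
\emph{Nuclearity in the category of complete semilattices},
J. Pure Appl. Algebra \textbf{57} (1989), 67--78.

\bibitem{KP08}
D.~Kruml and J.~Paseka,
\emph{Algebraic and categorical aspects of quantales},
in: Handbook of Algebra, vol.~5, Elsevier, 2008, 323--362.

\bibitem{LS22a}
C.~de Lacroix and L.~Santocanale,
\emph{Unitless Frobenius quantales},
arXiv:2205.04111, 2022.

\bibitem{LS22b}
C.~de Lacroix and L.~Santocanale,
\emph{Frobenius structures in star-autonomous categories},
arXiv:2207.13912, 2022.

\bibitem{R53}
G.~N. Raney,
\emph{A subdirect-union representation for completely distributive
  complete lattices},
Proc. Amer. Math. Soc. \textbf{4} (1953), 518--522.

\bibitem{R60}
G.~N. Raney,
\emph{Tight Galois connections and complete distributivity},
Trans. Amer. Math. Soc. \textbf{97} (1960), 418--426.

\bibitem{Ros92}
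K.~I. Rosenthal,
\emph{Girard quantaloids},
Math. Structures Comput. Sci. \textbf{2} (1992), 93--108.

\bibitem{S20}
L.~Santocanale,
\emph{The involutive quantaloid of completely distributive lattices},
in: Relational and Algebraic Methods in Computer Science,
Lecture Notes in Comput. Sci. 12062, Springer, 2020, 286--301.
arXiv:1911.01085.

\bibitem{S21}
L.~Santocanale,
\emph{Dualizing sup-preserving endomaps of a complete lattice},
Electron. Proc. Theor. Comput. Sci. \textbf{333} (2021), 335--346.
arXiv:2101.10493.

\end{thebibliography}

\end{document}
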